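\documentclass[12pt,a4paper]{article}
\usepackage[top=30mm,bottom=30mm,inner=20mm,outer=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Ptolemy meets Jordan:\\ rigidity of the hyperbolic inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the geometry of globally hyperbolic Lorentzian length spaces all of whose hyperbolic inversions are again geodesic. No manifold structure, dimension bound or triangle comparison is assumed. Every chronological diamond of such a space is a diamond in a finite-dimensional Euclidean Jordan algebra, with a product of powers of determinants as time separation, and all of these algebras occur. For the inversion adapted to a curvature $K\neq0$, only de Sitter and anti-de Sitter space remain. We also show that globally hyperbolic Ptolemaic Finsler spacetimes are Lorentzian.
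\end{abstract}

\tableofcontents

\section{Introduction}

The inversion $x\mapsto x^*$ in the unit sphere of Euclidean space changes distances according to the rule
\begin{equation}\label{eq:classical}
|x^*-y^*|=\frac{|x-y|}{|x|\,|y|}\,.
\end{equation}
The right-hand side makes sense in any pointed metric space, cf.\ \cite{BHX08}. It obeys the triangle inequality for every base point precisely when the space obeys the Ptolemy inequality, and its geodesics then play the role of circular arcs.

In positive signature, the presence of many such arcs is very restrictive. Foertsch and Schroeder \cite{FS10} proved that a compact Ptolemaic space with a circle through any three points is M\"obius equivalent to a round sphere. Buyalo and Schroeder \cite{BS14} went on to characterise the boundaries of all rank one symmetric spaces. The former theorem rests on the uniqueness of geodesics in proper Ptolemaic spaces \cite{FLS07}, on an embedding into a normed space by affine functions \cite{HL07}, and on Schoenberg's theorem that Ptolemaic norms are Euclidean \cite{Sch52}.

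The Lorentzian side of the subject was opened by Rott, Xu and Zanardini \cite{RXZ26}. They call a space with time separation $\ell$ Ptolemaic if
\begin{equation}\label{eq:ptolemy}
\ell(x,z)\,\ell(y,w)\geq\ell(x,y)\,\ell(z,w)+\ell(x,w)\,\ell(y,z)\qquad\text{for } x\leq y\leq z\leq w\,,
\end{equation}
and show that for globally hyperbolic smooth spacetimes this amounts to global non-positive curvature. They also introduce the analogue of \eqref{eq:classical}, which up to time orientation is
\[
\ell_p(x,y)=\frac{\ell(x,y)}{\ell(p,x)\,\ell(p,y)}\,,\qquad x,y\in I^+(p)\,.
\]
Let us say that a space has \emph{geodesic inversions} if every $(I^+(p),\ell_p)$ is a geodesic Lorentzian pre-length space. By \cite[Section 4.3]{RXZ26}, a smooth spacetime with this property is flat. The non-smooth statement obtained there assumes global non-positive curvature and relates $I^+(p)$ to the Minkowski cone over the space of directions, whose geometry is left undetermined.

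Our main theorem describes the spaces with geodesic inversions without assuming smoothness, finite dimension or a curvature bound. In contrast to positive signature, the quadratic model is far from being the only one. A \emph{Jordan spacetime} is a finite-dimensional Euclidean Jordan algebra $V=V_1\oplus\dots\oplus V_k$, with simple factors of ranks $r_1,\dots,r_k$, ordered by its cone of squares and equipped with
\[
\ell(x,y)=\prod_{j=1}^k\det(y_j-x_j)^{a_j}\quad\text{for }x\leq y\,,\qquad\text{where }a_j>0\text{ and }\sum_{j=1}^k a_jr_j=1\,.
\]
Besides Minkowski space, this family contains the real, complex and quaternionic Hermitian matrices of any size and the exceptional algebra of dimension $27$.

\begin{theorem}\label{thm:main}
A globally hyperbolic and geodesic Lorentzian pre-length space has geodesic inversions if and only if each of its chronological diamonds is isometric to a chronological diamond in a Jordan spacetime.
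\end{theorem}

In particular, the diamonds are finite-dimensional manifolds, and $\ell$ is real analytic on chronologically related pairs. If the space is connected and timelike geodesics extend uniquely to lines, it is an entire Jordan spacetime. In dimensions other than two, a purely causal axiom then singles out Minkowski space. There is also a conformally invariant version in the spirit of \cite{FS10}. These consequences are collected in Section \ref{sec:consequences}.

For $K\neq0$, one obtains \emph{$K$-inversions} by inverting the chordal time separation of curvature $K$ in place of $\ell$, see Definition \ref{def:inversion}. Here all the additional models disappear, and the same hypothesis characterises the Lorentzian space forms.

\begin{theorem}\label{thm:K}
Let $K\neq0$ and let $X$ be a globally hyperbolic and geodesic Lorentzian pre-length space, with $\ell<\pi/\sqrt K$ if $K>0$. Then $X$ has geodesic $K$-inversions if and only if each of its chronological diamonds is isometric to a chronological diamond in a de Sitter space $(K<0)$ or anti-de Sitter space $(K>0)$ of curvature $K$.
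\end{theorem}

It is suggested in \cite[Section 3.1]{RXZ26}, by analogy with \cite{BFW09}, that \eqref{eq:ptolemy} should distinguish Lorentzian metrics among Finsler ones. The Jordan spacetimes show that this fails for norms which are only smooth inside the light cone. We confirm it for Finsler spacetimes in the sense of Beem.

\begin{theorem}\label{thm:finsler}
A globally hyperbolic Finsler spacetime is Ptolemaic if and only if its future cones, and the norm on them, are those of a smooth Lorentzian metric which is globally non-positively curved.
\end{theorem}

To prove Theorem \ref{thm:main}, we use the logarithmic derivatives of $\ell$ at a point $q$ as coordinates on $I^-(q)$. They are Busemann functions of the space inverted at $q$, and the idea of using such functions as affine coordinates comes from \cite{FS10}. Our hypothesis, however, provides only one arc of each circle, and Schoenberg's theorem is not available. We show instead that the coordinates turn arcs ending at $q$ into straight rays, and we build a finite-dimensional vector space out of these rays. A second application of the same coordinates yields an order-reversing map of the future cone of that space. The cone is then symmetric by a theorem of Walsh \cite{Wal18}.

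\section{Preliminaries}

We use the notation and the sign conventions of \cite{RXZ26}, so that de Sitter space has negative curvature. A Lorentzian pre-length space \cite{KS18} is a metric space $X$ with a preorder $\leq$, a transitive relation $\ll$ contained in $\leq$, and a lower semicontinuous function $\ell:X\times X\to[0,\infty]$. This function is positive exactly on $\ll$ and satisfies $\ell(x,z)\geq\ell(x,y)+\ell(y,z)$ for $x\leq y\leq z$. We write $I(x,y)$ and $J(x,y)$ for chronological and causal diamonds. The word \emph{diamond} on its own refers to a set $I(x,y)$ with $x\ll y$.

\begin{definition}[Global hyperbolicity]
We call $X$ globally hyperbolic if
\begin{itemize}
\item[(G1)] $\ell$ is finite and continuous;
\item[(G2)] $\leq$ is a closed partial order and all causal diamonds are compact;
\item[(G3)] $x$ and $y$ lie in the closure of $I(x,y)$ whenever $x\ll y$.
\end{itemize}
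\end{definition}

\begin{definition}[Geodesics]
A maximiser is a continuous curve $c$ with $c(r)\leq c(s)$ and $\ell(c(r),c(t))=\ell(c(r),c(s))+\ell(c(s),c(t))$ for all $r\leq s\leq t$. The space $X$ is geodesic if any $x\ll y$ are joined by a maximiser. A timelike geodesic is a continuous curve $\gamma$, defined on a non-degenerate interval, with $\ell(\gamma(s),\gamma(t))=t-s$ for $s\leq t$.
\end{definition}

Every globally hyperbolic Lorentzian length space in the sense of \cite{KS18} is globally hyperbolic and geodesic in the above sense, see \cite[Theorems 3.28 and 3.30]{KS18} and \cite{ACS20}. The background metric enters only through its topology.

Put $D_K=\pi/\sqrt K$ for $K>0$ and $D_K=\infty$ otherwise. For $0\leq r<D_K$ let
\[
s_K(r)=\tfrac{2}{\sqrt K}\sin\tfrac{\sqrt K\,r}{2}\,,\qquad s_0(r)=r\,,\qquad s_K(r)=\tfrac{2}{\sqrt{-K}}\sinh\tfrac{\sqrt{-K}\,r}{2}
\]
for $K>0$, $K=0$ and $K<0$, respectively. This is the length of the chord spanned by a geodesic of length $r$ in the model quadric. Its use in Ptolemy inequalities is classical, cf.\ \cite{Val70}.

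\begin{definition}[Geodesic inversions]\label{def:inversion}
Suppose that $\ell<D_K$ and put $\sigma=s_K\circ\ell$. We say that $X$ has geodesic $K$-inversions if for every $p\in X$ the function
\[
\sigma_p(x,y)=\frac{\sigma(x,y)}{\sigma(p,x)\,\sigma(p,y)}
\]
makes $I^+(p)$, with the induced topology and relations, a geodesic Lorentzian pre-length space. For $K=0$ we write $\ell_p$ and speak of geodesic inversions.
\end{definition}

The function $i_p$ of \cite{RXZ26} is $i_p(x,y)=\ell_p(y,x)$.

\begin{remark}[Basic properties of inversions]\label{rem:basic}
Let $X$ be globally hyperbolic.
\begin{itemize}
\item[(i)] Replacing $\sigma(x,y)$ by $\lambda(x)\lambda(y)\sigma(x,y)$, with $\lambda>0$, does not affect the Ptolemy inequality and multiplies each $\sigma_p$ by a constant.
\item[(ii)] If $X$ has geodesic $K$-inversions, then $\sigma$ satisfies \eqref{eq:ptolemy}. For $x\ll y$ this is the reverse triangle inequality of $\sigma_x$, as observed in \cite{RXZ26}. If $y\ll z$, one reduces to that case by approximating $y$ from within $I(y,z)$. If $y\not\ll z$, the inequality follows from the monotonicity of $\ell$ in each variable.
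\item[(iii)] Consequently, if $X$ has geodesic $K$-inversions, then each $(I^+(p),\sigma_p)$ is globally hyperbolic, geodesic and Ptolemaic, and has geodesic inversions.\hfill$\blacksquare$
\end{itemize}
\end{remark}

By an \emph{isometry} we mean a bijection preserving $\ell$. For diamonds this preserves the remaining structure as well.

\begin{lemma}[Isometries of diamonds]\label{lem:isometry}
Let $\varphi:I(o,q)\to I(o',q')$ be an isometry between diamonds in globally hyperbolic spaces. Its extension by $\varphi(o)=o'$ and $\varphi(q)=q'$ is a homeomorphism which preserves $\ell$ and $\leq$.
\end{lemma}

\begin{proof}
Let $z_n\in I(o,q)$ converge to $z\in I(o,q)\cup\{o,q\}$, and let $x\in J(o',q')$ be a limit point of $\varphi(z_n)$. If $z\neq o$, then $\ell(\varphi(w),x)=\ell(w,z)>0$ for $w\in I(o,z)$. Since $\varphi(I(o,z))=I(o',\varphi(z))$, (G2) and (G3) give $\varphi(z)\leq x$. This also holds if $z=o$. Dually $x\leq\varphi(z)$, so $\varphi$ is continuous, and so is $\varphi^{-1}$. By continuity the extension preserves $\ell$. Finally, points $x,y\in I(o,q)$ satisfy $x\leq y$ if and only if $I(o,x)\subseteq I(o,y)$.
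\end{proof}

\begin{lemma}[Exhaustion by diamonds]\label{lem:exhaustion}
Let $\gamma,\bar\gamma$ be timelike geodesics in two globally hyperbolic spaces, both defined on $(a,b)$, where $-\infty\leq a<b\leq\infty$. Let $s_n\downarrow a$ and $t_n\uparrow b$ strictly, and put $Y_n=I(\gamma(s_n),\gamma(t_n))$ and $\bar Y_n=I(\bar\gamma(s_n),\bar\gamma(t_n))$. If there are isometries $\varphi_n:\bar Y_n\to Y_n$ with $\varphi_n\circ\bar\gamma=\gamma$, then there is an isometric homeomorphism $\bigcup\bar Y_n\to\bigcup Y_n$.
\end{lemma}

\begin{proof}
We have $\varphi_n(\bar Y_k)=Y_k$ for $k\leq n$, and each diamond is relatively compact in the next. Hence $\varphi_n$ and $\varphi_n^{-1}$ converge pointwise, along a non-principal ultrafilter, to $\ell$-preserving maps $\varphi$ and $\psi$ between the unions. They satisfy $\ell(\varphi(z),y)=\ell(z,\psi(y))$, so $\ell(\varphi\psi(x),y)=\ell(x,y)$ for all $x,y\in\bigcup Y_n$. By (G2) and (G3) this forces $\varphi\psi(x)=x$. In the same way $\psi\varphi$ is the identity. As $\varphi\circ\bar\gamma=\gamma$, Lemma \ref{lem:isometry} applies to each $\varphi|_{\bar Y_k}$.
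\end{proof}

Finally, we recall two results about cones. An open convex cone $\Omega$ in a finite-dimensional real vector space is \emph{proper} if $\overline\Omega$ contains no line. It is ordered by $x\leq y\Leftrightarrow y-x\in\overline\Omega$. It is \emph{symmetric} if it is self-dual for some inner product and its linear automorphisms act transitively on it. By the Koecher--Vinberg theorem, the symmetric cones are the interiors of the cones of squares of Euclidean Jordan algebras \cite[Chapter III]{FK94}.

\begin{theorem}[Order-reversing and order-preserving maps]\label{thm:walsh}
Let $f:\Omega\to\Omega'$ be a bijection between proper open convex cones of finite dimension.
\begin{itemize}
\item[(i)] If $f$ is homogeneous of degree $-1$ and $x\leq y\Leftrightarrow f(y)\leq f(x)$, then $\Omega$ is symmetric.
\item[(ii)] If $f$ is homogeneous of degree $1$ and $x\leq y\Leftrightarrow f(x)\leq f(y)$, then $f$ is the restriction of a linear isomorphism.
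\end{itemize}
\end{theorem}

Part (i) is due to Walsh \cite[Theorem 1.1 and Corollary 1.2]{Wal18}. Part (ii) is due to Rothaus and to Noll and Sch\"affer, see \cite[Theorem 2.3]{Wal18}.

\section{Ptolemaic norms}

In this section we introduce the model spaces, prove the easy implications in Theorems \ref{thm:main} and \ref{thm:K}, and treat Finsler spacetimes.

\begin{definition}[Normed spacetime]
A normed spacetime $(V,F)$ is a non-zero finite-dimensional real vector space with a continuous, positively homogeneous function $F:V\to[0,\infty)$ such that $\Omega=\{F>0\}$ is a non-empty proper convex cone on which $F$ is concave. We equip it with $\ell(x,y)=F(y-x)$ and the order defined by $\overline\Omega$.
\end{definition}

Normed spacetimes are globally hyperbolic and geodesic, since straight causal segments are maximisers.

\subsection{Jordan spacetimes}

All facts about Jordan algebras used below can be found in \cite[Chapters II, III and V]{FK94}. Let $V=V_1\oplus\dots\oplus V_k$ be a Euclidean Jordan algebra with unit $\one$, simple ideals $V_j$ of rank $r_j$, and symmetric cone $\Omega$. Write $L(x)$ for multiplication by $x$ and $P(x)=2L(x)^2-L(x^2)$. The differential of $x\mapsto x^{-1}$ is $-P(x^{-1})$.

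\begin{definition}[Jordan spacetime]
Given $a_j>0$ with $\sum_ja_jr_j=1$, put $F(x)=\prod_j\det(x_j)^{a_j}$ for $x\in\Omega$ and $F=0$ elsewhere. We call $(V,F)$ a Jordan spacetime.
\end{definition}

We use the inner product $\ip xy=\sum_ja_j\operatorname{tr}(x_jy_j)$, for which $\Omega$ is self-dual. By the spectral theorem, every $x\in V$ is of the form $\sum_i\mu_ic_i$ with orthogonal primitive idempotents $c_i$ adding up to $\one$. It lies in $\Omega$ if and only if all $\mu_i$ are positive, and then
\begin{equation}\label{eq:spectral}
F(x)=\prod_i\mu_i^{a(c_i)}\,,\qquad\text{where }a(c):=\ip c\one\text{ and }\sum_ia(c_i)=1\,.
\end{equation}
Here $a(c)=a_j$ for a primitive idempotent $c\in V_j$. On $\Omega$ we have $\nabla\log F(x)=x^{-1}$, and $P(x^{-1})$ is positive definite. So $\log F$ is concave, and by homogeneity so is $F$. Thus $(V,F)$ is a normed spacetime.

Concavity also gives $\ip{x^{-1}}v\geq F(v)/F(x)=F(v)F(x^{-1})$ for $x,v\in\Omega$, with equality at $v=x$. Hence
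\begin{equation}\label{eq:selfdual}
F(\eta)=\inf\{\ip\eta v: F(v)=1\}\qquad\text{for }\eta\in\overline\Omega\,,
\end{equation}
where the boundary case follows by comparing $\eta$ with $\eta+\varepsilon\one$.

\begin{lemma}[Hyperbolic inversion in Jordan spacetimes]\label{lem:jordan}
For all $x,y\in\Omega$ we have
\begin{equation}\label{eq:jordan}
F(x^{-1}-y^{-1})=\frac{F(y-x)}{F(x)F(y)}\,.
\end{equation}
Hence $x\mapsto-(x-p)^{-1}$ is an isometry from $(I^+(p),\ell_p)$ onto $(-\Omega,\ell)$.
\end{lemma}

\begin{proof}
For $x=\one$ this follows from \eqref{eq:spectral}. In general, the linear map $g=P(x^{-1/2})$ is an automorphism of $\Omega$, sends $x$ to $\one$, multiplies $F$ by $1/F(x)$ and satisfies $(gy)^{-1}=g^{-1}y^{-1}$. Apply the special case to $gx$ and $gy$.
\end{proof}

\begin{remark}[Examples]
The simple algebras of rank two give the Minkowski spaces $\R^{1,n}$ with $n\geq2$, and we regard $V=\R$ as $\R^{1,0}$. The algebra $\R\oplus\R$ gives the planes with $F(\alpha,\beta)=\alpha^a\beta^{1-a}$, which go back to Bogoslovsky \cite{Bog77} and are Minkowski for $a=\frac12$. The causal and conformal structures of Jordan algebras have long been studied as generalised spacetimes, see e.g.\ \cite{Kan91,Gun93}. For real symmetric matrices, \eqref{eq:ptolemy} is the Gaussian case of an entropy power inequality of Courtade \cite{Cou18}.\hfill$\blacksquare$
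\end{remark}

The space forms are conformal to Minkowski space. Let $Q$ be the quadratic form of $\R^{1,n}$, $n\geq0$, let $F$ be its hyperbolic norm, and put $\kappa=K/4$. In stereographic coordinates, the metric of de Sitter space or of the universal anti-de Sitter space is $(1+\kappa Q(w))^{-2}Q(dw)$. Up to isometry, its diamonds $I(o,q)$ with $\ell(o,q)<D_K$ are the Minkowski diamonds $I(w_0,0)$ with $1+\kappa Q(w_0)>0$, equipped with the time separation given by
\begin{equation}\label{eq:spaceform}
s_K(\ell(w,w'))=\frac{F(w'-w)}{\sqrt{1+\kappa Q(w)}\,\sqrt{1+\kappa Q(w')}}\,.
\end{equation}

\begin{proposition}[The models have geodesic inversions]\label{prop:easy}
The `if' parts of Theorems \ref{thm:main} and \ref{thm:K} hold.
\end{proposition}

\begin{proof}
Let $p\ll z$. By Lemmas \ref{lem:isometry} and \ref{lem:jordan}, formula \eqref{eq:spaceform} and Remark \ref{rem:basic}(i), the set $I(p,z)\cup\{z\}$ with a constant multiple of $\sigma_p$ is homeomorphically isometric to a convex set $I^-(z')\cup\{z'\}$ in a Jordan spacetime. This gives the $\sigma_p$-maximisers ending at $z$, and the reverse triangle inequality for $p\ll x\ll y\ll z$. If only $p\ll x\leq y\leq z$, approximate $x$ by $x'\in I(p,x)$ and then $y$ by $y'\in I(x',y)$.
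\end{proof}

\begin{proposition}[Recognising Minkowski space]\label{prop:minkowski}
Each of the following conditions implies that a Jordan spacetime is a Minkowski space.
\begin{itemize}
\item[(i)] $a(c)\in\{\frac12,1\}$ for every primitive idempotent $c$.
\item[(ii)] Some non-empty open subset has timelike curvature bounded from above or from below in the sense of triangle comparison.
\item[(iii)] $\dim V\neq2$, and $J(x,y)$ is totally ordered for all $x,y$ with $\ell(x,y)=0$ in some non-empty open subset.
\end{itemize}
\end{proposition}

\begin{proof}
Under (i), either $V=\R$, or $V$ has rank two and $F^2=\det$ is a Lorentzian form.

Assume (ii). By translating and scaling, the comparison holds for all timelike triangles with the constant $0$. Thus the functions $t\mapsto F(\one+tv)^2-t^2F(v)^2$, for $v\in\Omega$, are all concave or all convex near $0$. By continuity, their second derivatives at $0$ have the same weak sign for all $v\in\overline\Omega$. Let $c$ be a primitive idempotent with $a=a(c)<1$. For $v=c$ and $v=\one-c$ these derivatives are $2a(2a-1)$ and $2(1-a)(1-2a)$. So $a=\frac12$, and (i) holds.

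Assume (iii). If the rank of $V$ were at least three, two orthogonal primitive idempotents $c_1,c_2$ would be incomparable elements of $J(0,c_1+c_2)$, although $F(c_1+c_2)=0$. A translated and scaled copy of this configuration contradicts (iii). So the rank is at most two, and $V\neq\R\oplus\R$ is simple. Again (i) holds.
\end{proof}

\subsection{Ptolemaic Finsler spacetimes}

Schoenberg's theorem survives in Lorentzian signature if the norm is regular enough at the light cone.

\begin{proposition}[Lorentzian Schoenberg theorem]\label{prop:schoenberg}
A Ptolemaic normed spacetime for which $F^2$ is locally Lipschitz on $\overline\Omega$ is a Minkowski space.
\end{proposition}

\begin{proof}
We may assume $\dim V\geq2$. On a linear $2$-plane meeting $\Omega$, choose coordinates in which the cone is $\{\alpha,\beta>0\}$, and write $F(\alpha,\beta)=\sqrt{\alpha\beta}\,\exp f(\log(\alpha/\beta))$. Let $h>0$, $\alpha'=e^h\alpha$ and $\beta'=e^h\beta$. The Ptolemy inequality for $(\alpha-\alpha',0)\leq(0,0)\leq(\alpha,\beta)\leq(\alpha,\beta')$ reads
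\[
F(\alpha',\beta)\,F(\alpha,\beta')\geq F(\alpha',\beta')\,F(\alpha,\beta)\,,
\]
that is, $f(r+h)+f(r-h)\geq2f(r)$. So $f$ is convex on $\R$. The Lipschitz condition gives $F^2\leq C\alpha\beta$ where $\max\{\alpha,\beta\}=1$. Hence $f$ is bounded above, and therefore constant.

It follows that $F^2$ is a polynomial of degree at most two on each segment in $\Omega$. On small coordinate boxes it is then a polynomial, by interpolation, and its degree is at most two. So $F^2$ is a quadratic form on $\Omega$. On each $2$-plane through a fixed vector of $\Omega$, this form is Lorentzian and its future cone is the trace of $\Omega$. The claim follows.
\end{proof}

A Finsler spacetime in the sense of Beem \cite{Bee70} is a time-oriented manifold $M$ with a positively $2$-homogeneous Lagrangian which is smooth on $TM\setminus\{0\}$ and has a fibre Hessian of Lorentzian signature. On the future cones the Lagrangian is $F^2/2$, and each $(T_xM,F_x)$ is a normed spacetime, cf.\ \cite{Min15}. The time separation is the supremum of the $F$-lengths of future-directed causal curves, so it does not see the Lagrangian outside these cones. Global hyperbolicity includes strong causality, cf.\ \cite[Section 2]{BEOR25}.

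\begin{proof}[Proof of Theorem \ref{thm:finsler}]
Let $M$ be Ptolemaic and fix a chart centred at $x$. We claim that $\ell(\varepsilon v,\varepsilon w)/\varepsilon\to F_x(w-v)$ as $\varepsilon\downarrow0$, whenever $w-v\in\Omega_x$. The straight segment gives the lower bound. For the upper bound, choose a linear function $\eta$ with $\eta>F_x$ on $\overline{\Omega_x}\setminus\{0\}$ and $\eta(w-v)\leq F_x(w-v)+\delta$, by perturbing a supergradient of $F_x$. Then $\eta\geq F$ on all future causal vectors over a neighbourhood of $x$. For small $\varepsilon$, strong causality confines all causal curves from $\varepsilon v$ to $\varepsilon w$ to this neighbourhood, so their length is at most $\varepsilon\eta(w-v)$. This proves the claim.

Thus $F_x$ satisfies \eqref{eq:ptolemy} for chronological quadruples, and by continuity for all causal ones. By Proposition \ref{prop:schoenberg} it is the hyperbolic norm of a Lorentzian form $g_x$. The metric $g$ is smooth, being the fibre Hessian of the Lagrangian along the time orientation. Both implications now follow from \cite[Theorem 1.1]{RXZ26}, according to which the Ptolemy inequality and global non-positive curvature are equivalent for globally hyperbolic Lorentzian metrics.
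\end{proof}

\section{Geodesics in Ptolemaic spaces}

Throughout this section $X$ is globally hyperbolic and geodesic. We derive from the Ptolemy inequality the regularity which is usually obtained from a curvature bound.

\subsection{Null pieces and first variation}

\begin{lemma}[Maximisers have no null pieces]\label{lem:null}
Suppose that $\ell<D_K$ and that $\sigma=s_K\circ\ell$ satisfies \eqref{eq:ptolemy}. Then every maximiser between chronologically related points is a monotone reparametrisation of a timelike geodesic.
\end{lemma}

\begin{proof}
Let $c$ be a maximiser from $o$ to $q\gg o$. It suffices to show that $c$ is constant on each level set of $\ell(o,c(\cdot))$. By time duality we may assume that the level is less than $\ell(o,q)$. Let $r'$ be the last parameter of the level set, let $r$ be any other, and put $x=c(r)$ and $x'=c(r')$.

Given $z\gg x'$, choose $r''>r'$ with $m=c(r'')\ll z$. Then $\sigma(x,m)=\sigma(x',m)>0$, and the Ptolemy inequality for $x\leq x'\leq m\leq z$ yields $\ell(x',z)\geq\ell(x,z)$. Now let $z\in I(x,q)$. Along a maximiser from $z$ to $q$, the continuous function $\ell(x',\cdot)$ therefore takes values in $\{0\}\cup[\ell(x,z),\infty)$. It is positive at $q$, so $x'\ll z$. Letting $z\to x$ gives $x'\leq x$, hence $x'=x$.
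\end{proof}

For the rest of this section, let $X$ be Ptolemaic. Let $\gamma$ be a timelike geodesic. Applying \eqref{eq:ptolemy} to $z$ and three points of $\gamma$, we see that $t\mapsto\ell(z,\gamma(t))$ is concave where $z\leq\gamma(t)$, and that $t\mapsto\ell(\gamma(t),z)$ is concave where $\gamma(t)\leq z$. The first function has slope at least $1$ by the reverse triangle inequality.

\begin{definition}[Regular parameters]
An interior parameter $t$ of $\gamma$ is regular if $\ell(z,\gamma(\cdot))$ is differentiable at $t$ for every $z\ll\gamma(t)$.
\end{definition}

\begin{lemma}[First variation]\label{lem:regular}
All but countably many parameters of a timelike geodesic are regular.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is defined on $[a,b]$. Let $Z$ be a countable dense subset of the relatively compact set $I(\gamma(a),\gamma(b))$. By concavity, all but countably many $t\in(a,b)$ have the property that $\ell(w,\gamma(\cdot))$ is differentiable at $t$ for all $w\in Z$ with $w\ll\gamma(t)$. Fix such a $t$ and put $q=\gamma(t)$.

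For $z\ll q$, let $b^-(z)\geq b^+(z)$ be the left and right derivatives of $\log\ell(z,\gamma(\cdot))$ at $t$. If $z\leq z'\ll q$ and $s<s'$ are close to $t$, then \eqref{eq:ptolemy} gives
\[
\ell(z,\gamma(s))\,\ell(z',\gamma(s'))\geq\ell(z,\gamma(s'))\,\ell(z',\gamma(s))\,.
\]
Hence $b^\pm(z)\leq b^\pm(z')$.

Fix $z\ll q$ and a timelike geodesic $\tau:[0,L]\to X$ from $z$ to $q$. The function
\[
r\mapsto(L-r)\,b^+(\tau(r))=\lim_{h\downarrow0}\frac{\ell(\tau(r),\gamma(t+h))-(L-r)}{h}
\]
is a finite limit of concave functions, so it is continuous on $(0,L)$. Choose $r\in(0,L)$ with $\gamma(a)\ll\tau(r)$. For each $r'\in(r,L)$ there is $w\in Z\cap I(\tau(r),\tau(r'))$, whence
\[
b^-(\tau(r))\leq b^-(w)=b^+(w)\leq b^+(\tau(r'))\,.
\]
Letting $r'\downarrow r$, we find that $\ell(\tau(r),\gamma(\cdot))$ is differentiable at $t$. Near $t$, the concave function $\ell(z,\gamma(\cdot))$ is bounded below by $r+\ell(\tau(r),\gamma(\cdot))$, with equality at $t$. It is therefore differentiable at $t$ too.
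\end{proof}

\subsection{Geodesic uniqueness}

The next statement is a Lorentzian counterpart of \cite[Theorem 1.2]{FLS07}, and the smooth case is in \cite[Section 4.2]{RXZ26}. As in \cite{FLS07}, we start from the fact that the separations from two points are affine on the set of points between them.

\begin{proposition}[Ptolemaic spaces are uniquely geodesic]\label{prop:unique}
Any $x\ll y$ are joined by exactly one timelike geodesic defined on $[0,\ell(x,y)]$. It contains every $m\in I(x,y)$ with $\ell(x,m)+\ell(m,y)=\ell(x,y)$.
\end{proposition}

\begin{proof}
Let $\alpha,\beta:[0,L]\to X$ be timelike geodesics from $x$ to $y$, and let $t$ be regular for both. Suppose that $s\in[0,t)$ and $d:=\ell(\alpha(s),\beta(t))>0$. The reverse triangle inequality gives $d\leq t-s$, and we claim that equality holds.

Let $m$ be the midpoint of a timelike geodesic from $\alpha(s)$ to $\beta(t)$. By concavity, $\ell(x,m)\geq\frac{s+t}2$ and $\ell(m,y)\geq L-\frac{s+t}2$, so both are equalities. For $r$ near $t$, the Ptolemy inequality for $\alpha(s)\leq m\leq\beta(r)\leq y$ becomes
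\[
\Big(L-\frac{s+t}2\Big)\,\ell(\alpha(s),\beta(r))\geq\frac d2\,(L-r)+(L-s)\,\ell(m,\beta(r))\,,
\]
with equality at $r=t$. Also $\ell(\alpha(s),\beta(r))\geq\frac d2+\ell(m,\beta(r))$, with equality at $r=t$. So $\ell(\alpha(s),\beta(\cdot))$ and $\ell(m,\beta(\cdot))$ have the same derivative $k\geq1$ at $t$. Differentiating the displayed inequality at $t$ gives $d=k(t-s)\geq t-s$, as claimed.

Thus the continuous function $s\mapsto\ell(\alpha(s),\beta(t))/(t-s)$ on $[0,t)$ takes only the values $0$ and $1$, and it equals $1$ at $s=0$. Letting $s\uparrow t$ we get $\alpha(t)\leq\beta(t)$, and by symmetry $\alpha(t)=\beta(t)$. By Lemma \ref{lem:regular} and continuity, $\alpha=\beta$. The last assertion follows by concatenating timelike geodesics at $m$.
\end{proof}

\section{Rigidity of the hyperbolic inversion}

In Sections \ref{sec:coordinates} to \ref{sec:linear}, $X$ is globally hyperbolic and geodesic and has geodesic inversions. By Remark \ref{rem:basic}, the results of the previous section apply to $X$ and to each $(I^+(p),\ell_p)$.

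\subsection{Busemann coordinates}\label{sec:coordinates}

Fix $q\in X$ with $I^-(q)\neq\emptyset$ and put
\[
\ell^q(x,y)=\frac{\ell(x,y)}{\ell(x,q)\,\ell(y,q)}\,,\qquad x,y\in I^-(q)\,.
\]
We do not know at this stage that $\ell^q$ is geodesic. Let $\Gamma$ be the set of all timelike geodesics $\gamma:[-a,0]\to X$, $a>0$, with $\gamma(0)=q$. Using left derivatives, we define
\[
b_\gamma(z)=\frac{d}{dt}\Big|_{t=0^-}\log\ell(z,\gamma(t))\,,\qquad\Psi:I^-(q)\to\R^\Gamma\,,\quad\Psi(z)=(b_\gamma(z))_{\gamma\in\Gamma}\,.
\]
The derivative exists and is finite, because $\ell(z,\gamma(\cdot))$ is concave and increasing near $0$. For $w\in\R^\Gamma$ let $N(w)=\inf_\gamma w_\gamma\in[-\infty,\infty)$. The function $N$ is superadditive and positively homogeneous.

\begin{proposition}[Straightening the arcs]\label{prop:chart}
Let $x,y\in I^-(q)$.
\begin{itemize}
\item[(i)] We have $N(\Psi(y))=1/\ell(y,q)$. For $\theta\geq1$, the point $y_\theta$ on the timelike geodesic from $y$ to $q$ with $\ell(y_\theta,q)=\ell(y,q)/\theta$ satisfies $\Psi(y_\theta)=\theta\Psi(y)$.
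\item[(ii)] Let $x\ll y$. For $\theta\geq1$, the point $m_\theta$ on the $\ell_x$-geodesic from $y$ to $q$ with $\ell_x(m_\theta,q)=\ell_x(y,q)/\theta$ satisfies $\Psi(m_\theta)=\Psi(x)+\theta(\Psi(y)-\Psi(x))$.
\item[(iii)] We have $\ell^q(x,y)=\max\{N(\Psi(y)-\Psi(x)),0\}$, and $\Psi$ is injective.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma$ and $x\leq y\ll q$. For small $h>0$, the Ptolemy inequality for $x\leq y\leq\gamma(-h)\leq q$ can be written as
\[
\frac1h\left(\frac{\ell(x,\gamma(-h))}{\ell(x,q)}-\frac{\ell(y,\gamma(-h))}{\ell(y,q)}\right)\geq\ell^q(x,y)\,.
\]
Letting $h\downarrow0$, we obtain
\begin{equation}\label{eq:steep}
b_\gamma(y)-b_\gamma(x)\geq\ell^q(x,y)\geq0\,.
\end{equation}

We begin with (ii). Fix $\gamma\in\Gamma$ and regular parameters $t_n\uparrow0$ with $y\ll q_n:=\gamma(t_n)$. For $z\ll q_n$, let $b_n(z)$ be the derivative of $\log\ell(z,\gamma(\cdot))$ at $t_n$. By \eqref{eq:steep} at $q_n$, the function $b_n$ is monotone with respect to $\leq$. By concavity, $b_n(z)\to b_\gamma(z)$ for each fixed $z\ll q$.

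Let $\theta>1$, and let $m_\theta^n$ be the point on the $\ell_x$-geodesic from $y$ to $q_n$ with $\ell_x(m^n_\theta,q_n)=\ell_x(y,q_n)/\theta$. By the reverse triangle inequality for $\ell_x$, the function
\[
t\mapsto\ell_x(y,\gamma(t))-\ell_x(m^n_\theta,\gamma(t))
\]
has a local minimum at $t_n$. As $t_n$ is regular, we may differentiate and get
\[
\ell_x(y,q_n)\big(b_n(y)-b_n(x)\big)=\ell_x(m^n_\theta,q_n)\big(b_n(m^n_\theta)-b_n(x)\big)\,.
\]
Hence $b_n(m^n_\theta)\to B(\theta):=b_\gamma(x)+\theta(b_\gamma(y)-b_\gamma(x))$. Moreover $m^n_\theta\to m_\theta$, by the compactness of $J(y,q)$ and Proposition \ref{prop:unique} for $\ell_x$. If $1\leq\theta'<\theta<\theta''$, then $m_{\theta'}\ll m^n_\theta\ll m_{\theta''}\ll q_n$ for large $n$. The monotonicity of $b_n$ thus yields
\[
b_\gamma(m_{\theta'})\leq B(\theta)\leq b_\gamma(m_{\theta''})\,.
\]
Since $B$ is continuous, $b_\gamma(m_\theta)=B(\theta)$ for all $\theta\geq1$.

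The second assertion of (i) is proved by the same argument, with $\ell$ in place of $\ell_x$ and with the terms $b_n(x)$ and $b_\gamma(x)$ omitted. For the first, note that $b_\gamma(y)\geq1/\ell(y,q)$ for all $\gamma$, with equality if $\gamma$ starts at $y$.

For (iii), put $\delta=N(\Psi(y)-\Psi(x))$. Suppose first that $x\ll y$. Then $\delta\geq\ell^q(x,y)$ by \eqref{eq:steep}. As the coordinates of $\Psi(x)$ are positive, (i) and (ii) give
\[
\delta=\frac{N(\Psi(m_\theta)-\Psi(x))}{\theta}\leq\frac{1}{\theta\,\ell(m_\theta,q)}=\frac{\ell(x,q)}{\ell(x,m_\theta)}\,\ell^q(x,y)\,.
\]
Letting $\theta\to\infty$, so that $m_\theta\to q$, we get $\delta=\ell^q(x,y)$.

It remains to see that $\delta>0$ implies $x\ll y$. By (i), $N(\Psi(y_\theta)-\Psi(x))\geq\delta$ for all $\theta\geq1$. By the case just treated, the continuous function $\theta\mapsto\ell^q(x,y_\theta)$ takes values in $\{0\}\cup[\delta,\infty)$. It is positive for large $\theta$, hence also for $\theta=1$.

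Finally, if $\Psi(x)=\Psi(y)$, then $x\ll y_\theta$ for all $\theta>1$. So $x\leq y$, and by symmetry $x=y$.
\end{proof}

\subsection{The case of normed spacetimes}

\begin{proposition}[Norms with geodesic inversions]\label{prop:normed}
A normed spacetime $(V,F)$ with geodesic inversions is a Jordan spacetime for a suitable product on $V$.
\end{proposition}

\begin{proof}
Let $x\in\Omega$ and $F(v)=1$. Applying Lemma \ref{lem:regular} to a regular parameter $t$ of the line $\R v$ and to $z=tv-x$, we see that $F$ has a two-sided derivative at $x$ in the direction $v$. Since these directions span $V$ and $F$ is concave, $F$ is of class $C^1$ on $\Omega$. Put
\[
\iota(x)=d_x\log F\in V^*\,,\qquad F^*(\xi)=\inf\{\xi(v):F(v)=1\}\,.
\]
The map $\iota$ is homogeneous of degree $-1$. Let $\Omega^*\subset V^*$ be the open dual cone, consisting of the functionals which are positive on $\overline\Omega\setminus\{0\}$. Then $\Omega^*\subseteq\{F^*>0\}\subseteq\overline{\Omega^*}$.

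We apply Proposition \ref{prop:chart} to $V$ at $q=0$. By Proposition \ref{prop:unique}, the elements of $\Gamma$ are of the form $\gamma(t)=tv$ with $F(v)=1$, and $b_\gamma(-x)=\iota(x)(v)$. It follows that $\iota$ is injective, takes values in $\overline{\Omega^*}$, and satisfies
\begin{equation}\label{eq:order}
y-x\in\Omega\quad\Longleftrightarrow\quad F^*(\iota(x)-\iota(y))>0\qquad\text{for }x,y\in\Omega\,.
\end{equation}
By invariance of domain, $\iota(\Omega)\subseteq\Omega^*$. Conversely, for $\xi\in\Omega^*$ the function $\log F-\xi$ tends to $-\infty$ at $\partial\Omega$ and at infinity. It therefore has a critical point, and $\xi\in\iota(\Omega)$. Applying \eqref{eq:order} to $x$ and $(1+\varepsilon)y$ and letting $\varepsilon\downarrow0$ shows that $y-x\in\overline\Omega$ if and only if $\iota(x)-\iota(y)\in\overline{\Omega^*}$.

By Theorem \ref{thm:walsh}(i), $\Omega$ is the symmetric cone of a Euclidean Jordan algebra structure on $V$. Identify $V^*$ with $V$ by the trace form $\operatorname{tr}(xy)$, so that $\Omega^*=\Omega$. The Jordan inversion reverses the order as well, by \eqref{eq:jordan}. So Theorem \ref{thm:walsh}(ii) provides a linear automorphism $A$ of $\Omega$ with
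\[
\nabla\log F(x)=Ax^{-1}\,.
\]
In particular $F$ is smooth on $\Omega$, and the Hessian $-AP(x^{-1})$ of $\log F$ is self-adjoint. Taking $x=\one$ shows that $A$ is self-adjoint, and then $A$ commutes with $P(y)$ for all $y\in\Omega$. Differentiating at $y=\one$, we see that $A$ commutes with every $L(y)$. Its eigenspaces are thus ideals, and $A$ acts on each simple ideal $V_j$ as a scalar $a_j$. These scalars are positive because $A\one\in\Omega$.

Integrating, $F=C\prod_j\det(x_j)^{a_j}$ on $\Omega$, and homogeneity gives $\sum_ja_jr_j=1$. Transporting the product by a dilation, we achieve $C=1$.
\end{proof}

\subsection{The linear structure}\label{sec:linear}

Fix $o\ll q$ in $X$. Since dilations rescale the time separation of a Jordan spacetime, we may assume that $\ell(o,q)=1$. We identify $I^-(q)$ with its image under $\Psi$, for now only as a set, and write
\[
e=\Psi(o)\,,\qquad S=\Psi(I(o,q))\,.
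\]
By Proposition \ref{prop:chart}, $N(e)=1$, and two points satisfy $x\ll y$ if and only if $N(y-x)>0$. The curve $t\mapsto te$, $t>1$, lies in $S$, is continuous in $X$ and tends to $q$. Moreover,
\begin{equation}\label{eq:ray}
x,y\in S\,,\quad x\ll y\,,\quad\theta\geq1\qquad\Longrightarrow\qquad x+\theta(y-x)\in S\,.
\end{equation}
Every $z\in S$ satisfies $e\ll z\ll te$ for large $t$. Hence $S$ lies in the normed space $W$ of all $w\in\R^\Gamma$ with $\|w\|:=\sup_\gamma|w_\gamma|/e_\gamma<\infty$. Note that $N(re+w)\geq r-\|w\|$ whenever $r\geq\|w\|$. For $t>1$ put
\[
U_t=\operatorname{span}\{z\in S:z\ll te\}\subseteq W\,.
\]
These spaces contain $e$ and increase with $t$.

\begin{lemma}[Rays generate cones]\label{lem:cones}
If $1<t<s$, $w\in U_t$ and $N(w)>0$, then $se+w\in S$.
\end{lemma}

\begin{proof}
Let $T$ be the set of $w\in W$ such that, for every $s>t$, we have $se+\delta w\in S$ for all sufficiently small $\delta>0$. It contains $0$ and is invariant under positive scalars.

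Let $w,w'\in T$ and $s>t$. Choose $t<s_1<s_2$ with $s=2s_2-s_1$. For small $\delta$, the points $x=s_1e+\delta w$ and $y=s_2e+\frac\delta2w'$ lie in $S$ and satisfy $N(y-x)>0$. By \eqref{eq:ray}, $2y-x=se+\delta(w'-w)\in S$. So $w'-w\in T$, and $T$ is a linear subspace.

Let $z\in S$ with $z\ll te$, and let $s>t$. If $\delta>0$ is so small that $r=s/(1+\delta)\geq t$, then $z\ll re$ and $se-\delta z=z+(1+\delta)(re-z)\in S$. So $-z\in T$, and hence $U_t\subseteq T$.

Finally, let $w\in U_t$ with $N(w)>0$. For small $\delta>0$ we have $x=se-\delta w\in S$ and $x\ll se$. Then $se+w=x+(1+\delta^{-1})(se-x)\in S$.
\end{proof}

\begin{lemma}[Finite dimension]\label{lem:dimension}
Each $U_t$ is finite-dimensional.
\end{lemma}

\begin{proof}
Otherwise Riesz's lemma gives unit vectors $w_n\in U_t$ with $\|w_n-w_k\|\geq\frac12$ for $n\neq k$. By Lemma \ref{lem:cones}, the points $z_n=(t+3)e+w_n$ and $z_n'=z_n+\frac14e$ belong to $S$. They lie in the causal diamond of $X$ with tips $e$ and $(t+6)e$, which is a compact subset of $I^-(q)$. So we may assume that both sequences converge in $I^-(q)$. As $\ell^q(z_n,z_n')=\frac14$, continuity gives $z_n\ll z_k'$ for all large $n$ and $k$. Thus $w_n-w_k\leq\frac14e$ in each coordinate. By symmetry $\|w_n-w_k\|\leq\frac14$, a contradiction.
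\end{proof}

The dimension could still jump as $t$ grows. We first identify the geometry between two jumps, and then use the explicit form of the arcs to exclude the jumps.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prop:easy}, we have to show that $I(o,q)$ is isometric to a diamond in a Jordan spacetime. As $\dim U_t$ is finite and non-decreasing, there are arbitrarily large $1<t_1<t_2$ with $U_{t_1}=U_{t_2}=:V$. Define $F=\max\{N,0\}$ on $V$ and $\Omega=\{F>0\}$, and fix $s\in(t_1,t_2)$.

\emph{Step 1: $(V,F)$ is a normed spacetime.} The set $\Omega$ is a convex cone containing $e$, and $F$ is concave on it. Its closure contains no line, since its elements have non-negative coordinates. If $w\in\Omega$, then $se\ll se+w$ are points of $S$ by Lemma \ref{lem:cones}. So $(s+\varepsilon)e\ll se+w$ for some $\varepsilon>0$, that is, $N(w-\varepsilon e)>0$. Hence the $\varepsilon$-ball of $V$ around $w$ lies in $\Omega$, and $\Omega$ is open. The function $F$ is continuous on $\Omega$ by concavity. It is continuous at its zeros because $N$, an infimum of linear functions, is upper semicontinuous on $V$.

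\emph{Step 2: $(V,F)$ is a Jordan spacetime.} Let $O$ be the diamond of $X$ with tips $se$ and $t_2e$. By Lemma \ref{lem:cones} and the choice of $V$,
\[
O=(se+\Omega)\cap(t_2e-\Omega)\,,
\]
and $\ell^q(x,y)=F(y-x)$ on $O$. The inclusion $O\to V$ is continuous for the topology of $X$. Indeed, for $z\in O$ and small $\varepsilon$, the diamond of $X$ with tips $z\pm\varepsilon e$ is a neighbourhood of $z$ contained in the closed $\varepsilon$-ball around $z$.

By Remark \ref{rem:basic}(i), $F$ satisfies the Ptolemy inequality on $O$. For $p\ll x\ll y$ in $O$, the $\ell_p$-geodesic from $x$ to $y$ stays in $O$, and by the same remark it is a maximiser for the inversion of $(V,F)$ at $p$. Any finite subset of $V$ can be moved into $O$ by a translation and a dilation. So $(V,F)$ has geodesic inversions, and Proposition \ref{prop:normed} applies.

\emph{Step 3: $U_t=V$ for all $t>1$.} Let $1<t\leq t_2$. Choose $1<r<r'<\min\{s,t\}$ and put $p=re$ and $x=r'e$. For $z\in O$, the $\ell_p$-geodesic of $X$ from $x$ to $z$ lies in $S\cap U_{t_2}=S\cap V$. Along it, the inversion of $(V,F)$ at $p$ is additive. By Lemma \ref{lem:jordan} and Proposition \ref{prop:unique} for $V$, its interior points are therefore
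\[
p+\big((1-\mu)(x-p)^{-1}+\mu(z-p)^{-1}\big)^{-1}\,,\qquad0<\mu<1\,.
\]
As $z$ and $\mu$ vary, these points form an open subset of $V$ which is contained in $S$ and has $x$ in its closure. It meets the neighbourhood $te-\Omega$ of $x$. So the set spanning $U_t$ has interior points in $V$, and $U_t=V$. Since $t_2$ can be taken arbitrarily large, $U_t$ is independent of $t>1$.

\emph{Step 4: conclusion.} By Step 3, $S\subseteq V$, and hence $S\subseteq e+\Omega$. Lemma \ref{lem:cones} now gives $re+\Omega\subseteq S$ for all $r>1$, so $S=e+\Omega$. For $x,y\in S$, Proposition \ref{prop:chart} and \eqref{eq:jordan} yield
\[
\ell(x,y)=\ell^q(x,y)\,\ell(x,q)\,\ell(y,q)=\frac{F(y-x)}{F(x)F(y)}=F(x^{-1}-y^{-1})\,.
\]
Thus $z\mapsto-\Psi(z)^{-1}$ is an isometry from $I(o,q)$ onto the diamond $I(-e^{-1},0)$ of $(V,F)$.
\end{proof}

\subsection{Conformal and global consequences}\label{sec:consequences}

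Having geodesic inversions is a conformally invariant property in the sense of Remark \ref{rem:basic}(i). Accordingly, the assumption that $X$ itself be geodesic only fixes the conformal factor.

\begin{corollary}[Conformal rigidity]\label{cor:conformal}
Let $K\in\R$ and let $X$ be globally hyperbolic with geodesic $K$-inversions. For all $p\ll o\ll q$ there is a homeomorphism from $I(o,q)$ onto a diamond in a Jordan spacetime under which
\[
\sigma(x,y)=\lambda(x)\lambda(y)F(y-x)\,,\qquad\text{where }\lambda=\sigma(p,\cdot)\,.
\]
\end{corollary}

\begin{proof}
By Remark \ref{rem:basic}(iii), Theorem \ref{thm:main} and Lemma \ref{lem:isometry} apply to $(I^+(p),\sigma_p)$.
\end{proof}

Theorem \ref{thm:main} has to be phrased in terms of diamonds, because its hypotheses also hold for causally convex open subsets of the models, and for branching examples such as a time-oriented tripod. The next statement excludes both.

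\begin{corollary}[Characterising Jordan spacetimes and Minkowski space]
Let $X$ be a connected, globally hyperbolic and geodesic Lorentzian pre-length space with geodesic inversions. Suppose that every point lies on a timelike geodesic, and that every timelike geodesic has a unique extension to a timelike geodesic defined on $\R$. Then $X$ is isometric to a Jordan spacetime. It is isometric to a Minkowski space if in addition one of the following holds:
\begin{itemize}
\item[(i)] $X$ is not two-dimensional, and $J(x,y)$ is totally ordered whenever $\ell(x,y)=0$;
\item[(ii)] $X$ has a timelike curvature bound, from above or from below, near some point.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\gamma:\R\to X$ be a timelike geodesic and $Y_n=I(\gamma(-n),\gamma(n))$. By Theorem \ref{thm:main}, $Y_n$ is isometric to a diamond $I(-nv,nv)$ in a Jordan spacetime. By Lemma \ref{lem:isometry} and Proposition \ref{prop:unique}, $\gamma(t)$ corresponds to $tv$. In particular, $Y_n$ is a copy of $Y_1$ dilated by $n$, so we may use the same $(V,F)$ and $v$ for all $n$. By Lemma \ref{lem:exhaustion}, the open set $Y=\bigcup Y_n$ is isometric to $V$.

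Suppose that $z\in X$ is chronologically related to $x\in Y$. Near $x$, the timelike geodesic between them is a straight segment in $Y$, which extends to a line in $Y$. By uniqueness of the extension, $z\in Y$. Now let $z\in\overline Y$ and choose $z'\gg z$. Then $I^-(z')$ meets $Y$, so $z'\in Y$ and hence $z\in Y$. By connectedness $X=Y$. The last assertion follows from Proposition \ref{prop:minkowski}.
\end{proof}

\subsection{De Sitter and anti-de Sitter space}

Let $K\neq0$ and let $X$ be globally hyperbolic and geodesic with geodesic $K$-inversions. By Remark \ref{rem:basic}(ii) and Lemma \ref{lem:null}, chronologically related points are joined by timelike geodesics. Recall that $\kappa=K/4$. For $0<r\leq r'<D_K$, the function $R=s_K'/s_K$ satisfies
\begin{equation}\label{eq:R}
R(r)=\sqrt{s_K(r)^{-2}-\kappa}>0\,,\qquad R(r)-R(r')=\frac{s_K(r'-r)}{s_K(r)\,s_K(r')}\,.
\end{equation}
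We have to determine the conformal factor in Corollary \ref{cor:conformal}, which a priori is only continuous.

\begin{lemma}[Eikonal equation]\label{lem:eikonal}
Let an open set $O\subseteq X$ be identified homeomorphically with an open subset of a Jordan spacetime, in such a way that $\sigma(x,y)=\lambda(x)\lambda(y)F(y-x)$ with $\lambda>0$. If $\lambda$ is differentiable at $z\in O$, then for all $x\in O$ with $x\ll z$,
\[
F\big((z-x)^{-1}+\nabla\log\lambda(z)\big)=\lambda(z)^2\sqrt{\sigma(x,z)^{-2}-\kappa}\,.
\]
\end{lemma}

\begin{proof}
The function $\ell(x,\cdot)$ is differentiable at $z$. If $\eta$ is its gradient there, then the gradient of $\log\sigma(x,\cdot)$ is $(z-x)^{-1}+\nabla\log\lambda(z)=R(\ell(x,z))\,\eta$. By \eqref{eq:R} it suffices to show that $F(\eta)=\lambda(z)^2$.

For $v\in\Omega$ and $t\downarrow0$ we have
\[
\ell(x,z+tv)-\ell(x,z)\geq\ell(z,z+tv)=t\lambda(z)^2F(v)+o(t)\,.
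\]
So $\ip\eta v\geq\lambda(z)^2F(v)$. By self-duality and \eqref{eq:selfdual}, $\eta\in\Omega$ and $F(\eta)\geq\lambda(z)^2$. In particular, $\ip\eta v$ is comparable to the Euclidean length of $v$ on $\Omega$. Let $z_n\to z$, $z_n\neq z$, along a timelike geodesic from $x$ to $z$. Then
\[
(1+o(1))\ip\eta{z-z_n}=\ell(x,z)-\ell(x,z_n)=\ell(z_n,z)=(1+o(1))\,\lambda(z)^2F(z-z_n)\,,
\]
and \eqref{eq:selfdual} gives $F(\eta)\leq\lambda(z)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
By Proposition \ref{prop:easy}, only one implication remains. Let $o\ll q$ and let $\gamma:[0,L]\to X$ be a timelike geodesic between them. Fix $0<t_1<t_2<L$, and put $x_0=\gamma(t_1)$ and $z=\gamma(t_2)$. We first determine $I(x_0,z)$.

\emph{Step 1: the conformal factor.} By Corollary \ref{cor:conformal}, we may identify $I(\gamma(t_1/2),q)$ with a diamond in a Jordan spacetime $(V,F)$ so that $\sigma(x,y)=\lambda(x)\lambda(y)F(y-x)$ with $\lambda=\sigma(o,\cdot)$. Put $\rho=R(\ell(o,\cdot))$. By \eqref{eq:R} and the reverse triangle inequality,
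\[
\rho(x)-\rho(y)\geq F(y-x)\qquad\text{for }x\ll y\,,
\]
with equality if both points lie on $\gamma$. Choose $y_0\gg z$ on $\gamma$ inside the diamond. Near $z$ we then have
\[
\rho(y_0)+F(y_0-\cdot)\leq\rho\leq\rho(x_0)-F(\cdot-x_0)\,,
\]
with equality on both sides at $z$. Both bounds are smooth near $z$. So $\rho$ is differentiable at $z$, and so is $\lambda=(\rho^2+\kappa)^{-1/2}$.

For $x\in I(\gamma(t_1/2),z)$ define
\[
\psi(x)=\lambda(z)^{-2}\big((z-x)^{-1}+\nabla\log\lambda(z)\big)\,.
\]
By Lemma \ref{lem:eikonal} and \eqref{eq:jordan}, $\psi$ takes values in $\Omega$ and satisfies
\[
\sigma(x,z)^{-2}=F(\psi(x))^2+\kappa\,,\qquad F(\psi(y)-\psi(x))=\frac{\sigma(x,y)}{\sigma(x,z)\,\sigma(y,z)}\,.
\]
It maps $I(x_0,z)$ homeomorphically onto $O=\psi(x_0)+\Omega$. Using $\psi$ as a new chart, we thus have
\begin{equation}\label{eq:factor}
\sigma(x,y)=\frac{F(y-x)}{\sqrt{F(x)^2+\kappa}\,\sqrt{F(y)^2+\kappa}}\qquad\text{for }x,y\in O\,.
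\end{equation}

\emph{Step 2: the algebra.} The conformal factor in \eqref{eq:factor} is smooth, so Lemma \ref{lem:eikonal} now applies at every point of $O$. Fix $x\in O$. For large $t$ we have $t\one\in O$, $x\ll t\one$ and $tx+\kappa\one\in\Omega$. The logarithm of the factor has gradient $-t(t^2+\kappa)^{-1}\one$ at $t\one$, and
\[
(t\one-x)^{-1}-\frac{t}{t^2+\kappa}\,\one=\frac{(t\one-x)^{-1}(tx+\kappa\one)}{t^2+\kappa}\,.
\]
By \eqref{eq:spectral}, $F$ is multiplicative on elements of $\Omega$ with a common spectral decomposition. The eikonal equation at $t\one$ therefore becomes
\[
F(tx+\kappa\one)^2+\kappa F(t\one-x)^2=(t^2+\kappa)\big(F(x)^2+\kappa\big)\,.
\]
As $t\to\infty$, the left-hand side equals
\[
t^2\big(F(x)^2+\kappa\big)+2\kappa t\big(F(x)^2\ip{x^{-1}}\one-\ip x\one\big)+O(1)\,.
\]
Since $\kappa\neq0$, we obtain $F(x)^2\ip{x^{-1}}\one=\ip x\one$. By homogeneity this identity holds on all of $\Omega$. Let $c$ be a primitive idempotent and $a=a(c)$. For $x=\one+sc$ with $s>0$ it reads
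\[
(1+s)^{2a}\Big(1-a+\frac a{1+s}\Big)=1+as\,.
\]
Letting $s\to\infty$ shows that $a\in\{\frac12,1\}$. By Proposition \ref{prop:minkowski}, $(V,F)$ is a Minkowski space.

\emph{Step 3: conclusion.} The map $x\mapsto w=-x^{-1}$ sends $O$ onto the Minkowski diamond $I(w_0,0)$, where $w_0=-\psi(x_0)^{-1}$ satisfies $1+\kappa Q(w_0)>0$. By \eqref{eq:jordan}, it turns \eqref{eq:factor} into \eqref{eq:spaceform}. Hence $I(\gamma(t_1),\gamma(t_2))$ is isometric to a diamond in a space form of curvature $K$.

By Lemma \ref{lem:isometry}, this isometry is a homeomorphism, so the dimension does not depend on $t_1$ and $t_2$. By the same lemma it maps $\gamma$ to the unique timelike geodesic between the tips. As $t_1\downarrow0$ and $t_2\uparrow L$, these diamonds exhaust $I(o,q)$. We conclude by Lemma \ref{lem:exhaustion}, taking for $\bar\gamma$ the axis of a diamond in the space form whose tips have time separation $L<D_K$.
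\end{proof}

\end{document}
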